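\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\qedsymbol}{\textbf{Q.E.D.}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}

\title{The matching series theorem for compatible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Two finite groups are compatible when they are the quotients of one
finite group by two isomorphic normal subgroups. The problem of recognising
compatible pairs goes back to Sims. We prove that two groups are compatible as
soon as they have normal series whose corresponding factors are isomorphic,
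whatever the extensions may be. We show that the converse is false, and that a
weaker converse is true. This solves the problem for supersolvable groups, for
groups with elementary abelian Sylow subgroups, and for groups without abelian
composition factors. The first theorem extends to permutation groups.}
\end{abstract}

\tableofcontents

\bigskip

NOTATIONS:

\begin{itemize}
\item \emph{Groups are finite, except where they are said to be free or infinite}
\item $N\unlhd G$: \emph{$N$ is normal in $G$}
\item $C_n$: \emph{the cyclic group of order $n$}
\item $O_p(G)$: \emph{the largest normal $p$-subgroup of $G$}
\item $\Sym(\Omega)$: \emph{the symmetric group of the set $\Omega$}
\item $E\times_W F$: \emph{the fibre product of two homomorphisms $E\to W$ and $F\to W$}
\item $E|M$: \emph{the inverse image of $M\leq W$ under a given surjection $E\to W$}
\end{itemize}

\section{Statement of the theorems}

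\begin{definition}\label{d:comp}
The groups $L_1,\dots,L_m$ are compatible if some finite group $G$ has pairwise
isomorphic normal subgroups $N_1,\dots,N_m$ with $G/N_i\simeq L_i$. We call
$(G;N_1,\dots,N_m)$, or simply $G$, a witness.
\end{definition}

\begin{definition}
A normal series of $L$ is a chain $1=K_0\leq K_1\leq\dots\leq K_r=L$ of normal
subgroups of $L$, with repetitions allowed. Normal series $(K_{i,j})_j$ of
groups $L_i$ match if they have the same length and, for each $j$, the factors
$K_{i,j}/K_{i,j-1}$ are isomorphic as abstract groups.
\end{definition}

The compatibility problem asks which pairs of groups are compatible. It comes
from the study of paired suborbits by Sims \cite{Sims} and Knapp \cite{Knapp},
and was posed explicitly by Giudici, Glasby, Li and Verret \cite{GGLV}. An
argument of Sims shows that compatible groups have \emph{subnormal} series with
the same factors in the same order.

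The closest earlier work is that of Ding and Verret. In \cite{DV1} they prove
that matching normal series imply compatibility under an additional hypothesis.
They deduce that nilpotent groups of equal order are compatible, and so are
groups of equal square-free order. In \cite{DV2} they prove that compatible
groups without abelian composition factors have matching normal series. (These
two preprints are quoted from memory and for comparison only. No proof below
depends on them.) This leaves two questions: are matching normal series
sufficient in general, and are they necessary in general? We answer both. Our
main result is that they are sufficient.

\begin{theorem}\label{t:main}
Groups $L_1,\dots,L_m$ with matching normal series are compatible. The witness
can be chosen so that each of its composition factors is a composition factor of
$L_1$.
\end{theorem}

They are not necessary, even for solvable groups.

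\begin{theorem}\label{t:counter}
Let $p$ be a prime and $P$ the group of upper unitriangular $3\times3$ matrices
over $\F_p$. The groups $\F_{p^3}\rtimes\F_{p^3}^{\times}$ and
$P\times C_{p^3-1}$ are compatible, but they have no matching normal series.
\end{theorem}

For $p=2$ these groups have order $56$. The following weaker converse does hold.

\begin{theorem}\label{t:nec}
Two compatible groups have normal series of the same length in which each pair
of corresponding factors consists either of two $p$-groups of the same order,
for some prime $p$, or of two isomorphic direct powers of a non-abelian simple
group.
\end{theorem}

Together, Theorems \ref{t:main} and \ref{t:nec} solve the compatibility problem
for a large class of groups.

\begin{theorem}\label{t:iff}
Assume that for every prime $p$ one of the following holds:
\begin{enumerate}
\item every chief factor of $L_1$ or of $L_2$ which is a $p$-group has order $p$;
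\item the Sylow $p$-subgroups of both $L_1$ and $L_2$ are elementary abelian.
\end{enumerate}
Then $L_1$ and $L_2$ are compatible if and only if they have matching normal
series. Moreover, for every $n$, all the supersolvable groups of order $n$ are
compatible, with a single witness.
\end{theorem}

The problem of \cite{GGLV} is stated for permutation groups. Transitive groups
$L_1$ and $L_2$ are compatible if some finite group $G$ has isomorphic subgroups
$H_1$ and $H_2$ such that the group induced by $G$ on $G/H_i$ is permutation
isomorphic to $L_i$. These are the pairs which occur as the in- and out-local
actions of a finite arc-transitive digraph \cite{GGLV}. For regular groups we
recover Definition \ref{d:comp}.

Let $L$ be transitive with point stabiliser $B$, and let $(K_j)$ be a normal
series of $L$. The group $K_j$ acts transitively on the coset space
$\Delta_j=BK_j/BK_{j-1}$. We call the permutation group $D_j$ that it induces
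the $j$-th \emph{component}. The series is \emph{full} if, for every $j$, the
larger group $BK_j$ also induces $D_j$ on $\Delta_j$. In a regular group every
normal series is full.

\begin{theorem}\label{t:perm}
Two transitive groups are compatible if they have full normal series of the same
length whose corresponding components are permutation isomorphic. In particular,
two transitive nilpotent groups are compatible if and only if they have the same
degree.
\end{theorem}

Our setting is close to that of Ayoub's direct extension theorem
\cite{Ayoub}. That theorem also concerns two isomorphic normal subgroups $H$ and
$H_0$ of a group $G$, in the case where $H$ is a direct factor and the two
quotients are isomorphic. Two steps in its proof have analogues here.

The first is to show that a canonical subgroup of $H_0$ is the intersection of
$H_0$ with the corresponding subgroup of $G$, and then to compare orders and
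pass to a smaller group. A similar argument gives Theorem \ref{t:nec}. The second is to work
in an auxiliary group in which the subgroups to be compared become direct
factors, so that the Remak--Krull--Schmidt theorem supplies an isomorphism. We
construct such an auxiliary group in Lemma \ref{l:ext}, and this gives Theorem
\ref{t:main}.

We do not solve the compatibility problem for all pairs of groups. What remains
is described in section 6.

\section{Some general preliminaries}

\subsection{Fibre products and direct factors}

A \emph{group over $W$} is a group $E$ together with a surjective homomorphism
$E\to W$. The kernel of this homomorphism is called the kernel of $E$. A fibre
product of groups over $W$ is a group over $W$, and it projects onto each of its
factors.

\begin{proposition}\label{p:fibre}
Let $E$ and $C$ be groups over $W$, and let $M\leq W$. Assume that
$E|M=X\times M$, the map to $M$ being the second projection. Then
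\[(E\times_WC)|M\simeq X\times(C|M),\]
and the first coordinate on the right is the $X$-coordinate of the image in $E$.
\end{proposition}

\begin{proof}
The elements on the left are the pairs $((x,\bar c),c)$, where $x\in X$,
$c\in C|M$, and $\bar c$ is the image of $c$ in $M$. Send such a pair to $(x,c)$.
\end{proof}

\begin{proposition}\label{p:cancel}
If $X\times A\simeq X\times B$, then $A\simeq B$.
\end{proposition}

\begin{proof}
By the Remak--Krull--Schmidt theorem \cite[I.12]{Huppert}, a finite group is a
direct product of indecomposable groups, and the multiplicity of each
isomorphism class is well defined. These multiplicities add under direct
products, so they agree for $A$ and $B$.
\end{proof}

\subsection{Induced extensions}

Both results of this paragraph are classical. The first is due to P.~Hall
\cite{Hall}. The construction in the second is the induced extension of Gross
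and Kov\'acs \cite{GK}.

\begin{proposition}\label{p:hall}
Embed $W$ in $\Sym(W)$ by left multiplication. Then isomorphic subgroups of $W$
are conjugate in $\Sym(W)$.
\end{proposition}

\begin{proof}
Let $\varphi:M\to M'$ be an isomorphism between two subgroups. Write $W$ as the
disjoint union of cosets $Mw_1,\dots,Mw_k$, and also of cosets
$M'w_1',\dots,M'w_k'$. The permutation $t$ defined by $t(xw_j)=\varphi(x)w_j'$
for $x\in M$ satisfies $txt^{-1}=\varphi(x)$ for all $x\in M$.
\end{proof}

\begin{proposition}\label{p:ind}
Let $W\leq\Gamma$, and let $E$ be a group over $W$ with kernel $X$. There are a
group $\widetilde E$ over $\Gamma$, whose kernel is a direct power of $X$, and a
group $F$ over $W$, such that $\widetilde E|W$ and $E\times_WF$ are isomorphic
over $W$.
\end{proposition}

\begin{proof}
Let $\varepsilon:E\to W$ be the given map. Put $\Omega=\Gamma/W$, and let
$\omega_0$ be the coset $W$. Choose representatives $t_\omega\in\omega$ with
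$t_{\omega_0}=1$, and put
\[h(\gamma,\omega)=t_{\gamma\omega}^{-1}\,\gamma\,t_\omega\in W.\]
Then $h(\gamma\gamma',\omega)=h(\gamma,\gamma'\omega)\,h(\gamma',\omega)$.

Consider the wreath product formed by the pairs
$(\gamma,e)\in\Gamma\times E^\Omega$, with the law
\[(\gamma,e)(\gamma',e')=\bigl(\gamma\gamma',(e_{\gamma'\omega}\,e'_\omega)_\omega\bigr).\]
Let $\widetilde E$ be the set of pairs such that
$\varepsilon(e_\omega)=h(\gamma,\omega)$ for every $\omega$. The identity
satisfied by $h$ shows that $\widetilde E$ is a subgroup. It maps onto $\Gamma$
with kernel $X^\Omega$.

An element $\gamma\in W$ fixes $\omega_0$ and satisfies
$h(\gamma,\omega_0)=\gamma$. Hence $(\gamma,e)\mapsto e_{\omega_0}$ is a
homomorphism $\widetilde E|W\to E$ over $W$. Forgetting the coordinate
$e_{\omega_0}$ is a homomorphism of $\widetilde E|W$ onto a second group $F$
over $W$. Once $\gamma$ is fixed, the coordinates $e_\omega$ may be chosen
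independently of one another. So these two homomorphisms identify
$\widetilde E|W$ with $E\times_WF$.
\end{proof}

\subsection{Canonical subgroups of a normal subgroup}

\begin{definition}
Let $T$ be a simple group. If $T=C_p$, put $\rho_T(G)=O_p(G)$. If $T$ is not
abelian, let $\rho_T(G)$ be the subgroup generated by the subnormal subgroups of
$G$ which are isomorphic to $T$.
\end{definition}

Every isomorphism $G\to G_1$ carries $\rho_T(G)$ onto $\rho_T(G_1)$. Distinct
non-abelian simple subnormal subgroups commute \cite[Chapter 9]{Isaacs}. So in
the second case $\rho_T(G)$ is a direct product of copies of $T$, and each of
its normal subgroups is the product of some of these copies.

\begin{proposition}\label{p:rad}
If $N\unlhd G$, then $\rho_T(N)=N\cap\rho_T(G)$. If $G\neq1$, then
$\rho_T(G)\neq1$ for some $T$.
\end{proposition}

\begin{proof}
The group $O_p(N)$ is a normal $p$-subgroup of $G$, and $N\cap O_p(G)$ is a
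normal $p$-subgroup of $N$. This settles the case $T=C_p$.

Let $T$ be non-abelian. A subnormal subgroup of $N$ is subnormal in $G$, which
gives one inclusion. The group $N\cap\rho_T(G)$ is a product of some of the
simple factors of $\rho_T(G)$. These factors are subnormal in $N$, which gives
the other inclusion.

Finally, a minimal normal subgroup of $G$ is a direct power of a simple group
$T$, and it lies in $\rho_T(G)$.
\end{proof}

\section{Two special cases}

\subsection{Groups with a common quotient}

When the top quotients are isomorphic, a witness can be written down at once.
For $A_1=A_2=1$ this construction is well known.

\begin{proposition}\label{p:common}
For $i=1,2$, let $A_i\leq X_i$ be normal subgroups of a group $\Lambda_i$.
Assume that $\Lambda_1/X_1\simeq\Lambda_2/X_2$ and that
$A_1\times X_2\simeq X_1\times A_2$. Then $\Lambda_1/A_1$ and $\Lambda_2/A_2$
are compatible.
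\end{proposition}

\begin{proof}
Let $Q$ be the common quotient, and put $G=\Lambda_1\times_Q\Lambda_2$. The
kernels of the surjections $G\to\Lambda_1/A_1$ and $G\to\Lambda_2/A_2$ are
$A_1\times X_2$ and $X_1\times A_2$.
\end{proof}

We apply this to prove Theorem \ref{t:counter}.

\begin{proof}[Proof of Theorem \ref{t:counter}]
Let $V$ be the additive group of $\F_{p^3}$, and let $Q=\F_{p^3}^\times$. Define
\[X=(V\oplus V)\rtimes\langle c\rangle,\qquad c(v,w)=(v,w+v),\]
where $c$ has order $p$. Let $Q$ act on $X$ by fixing $c$ and multiplying both
coordinates of $V\oplus V$. Choose a subgroup $V_0$ of index $p$ in $V$, and put
\[A_1=(0\oplus V)\times\langle c\rangle,\qquad A_2=V_0\oplus V_0 .\]
Both subgroups are elementary abelian of order $p^4$, so $A_1\simeq A_2$.

The subgroup $A_1$ contains the derived group $0\oplus V$, so it is normal in
$X$. It is stable under $Q$, and $X/A_1\simeq V$ as a $Q$-module. The subgroup
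$A_2$ is stable under $c$, so it is normal in $X$, and
$X/A_2\simeq(\F_p\oplus\F_p)\rtimes\langle c\rangle\simeq P$.

Take $\Lambda_1=X\rtimes Q$ and $\Lambda_2=X\times Q$, with $X_1=X_2=X$.
Proposition \ref{p:common} shows that $V\rtimes Q$ and $P\times Q$ are
compatible.

Suppose that these two groups had matching normal series. The first non-trivial
terms of the two series would be isomorphic. Every non-trivial normal subgroup
of $V\rtimes Q$ contains $V$, since $V$ is a minimal normal subgroup and is its
own centraliser. So $P\times Q$ would have an abelian subgroup of order $p^3$.
This is impossible, because its Sylow $p$-subgroup $P$ is non-abelian of order
$p^3$.
\end{proof}

\subsection{Witnesses of a single type}

\begin{proposition}\label{p:single}
Let $(R;R_1,R_2)$ be a witness such that $R=\rho_T(R)$. If $T=C_p$, then $R/R_1$
and $R/R_2$ are $p$-groups of the same order. If $T$ is non-abelian, they are
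isomorphic direct powers of $T$.
\end{proposition}

\begin{proof}
The two quotients have the same order, because $R_1\simeq R_2$. In the first
case $R$ is a $p$-group. In the second, every quotient of $R$ is a direct power
of $T$, and such a power is determined by its order.
\end{proof}

\section{Two lemmas}

The first lemma is the main step. It extends Proposition \ref{p:common} to the
case where the top quotients are only compatible.

The fibre product used in that proposition no longer suffices. If $(W;M_1,M_2)$
is a witness for the top quotients, then $M_1$ may act on $X_2$ quite
differently from the way $M_2$ acts on $X_1$. We remove this difference by
inducing both extensions to a group in which $M_1$ and $M_2$ are conjugate.

\begin{lemma}\label{l:ext}
For $1\leq i\leq m$, let $A_i\leq X_i$ be normal subgroups of a group
$\Lambda_i$. Assume that:
\begin{enumerate}
\item the groups $Q_i=\Lambda_i/X_i$ are compatible, with witness $W$;
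\item $X_j\times A_i\simeq X_i\times A_j$ for all $i$ and $j$.
\end{enumerate}
Then the groups $\Lambda_i/A_i$ are compatible. They have a witness which is a
group over $W$, with kernel a direct product of copies of the $X_i$.
\end{lemma}

\begin{proof}
Let $M_1,\dots,M_m$ be isomorphic normal subgroups of $W$, and identify $W/M_i$
with $Q_i$. Put
\[E_i=\Lambda_i\times_{Q_i}W .\]
This is a group over $W$ with kernel $X_i$, and it projects onto $\Lambda_i$.
Since $M_i$ has trivial image in $Q_i$, we have
\begin{equation}\label{e:split}
E_i|M_i=X_i\times M_i .
\end{equation}

Embed $W$ in $\Gamma=\Sym(W)$, and let $\widetilde E_i$ be the group over
$\Gamma$ given by Proposition \ref{p:ind}. Define
\[H=\widetilde E_1\times_\Gamma\dots\times_\Gamma\widetilde E_m,\qquad G=H|W .\]
Then $G$ is a group over $W$ whose kernel is a direct product of copies of the
$X_i$. We show that $G$ is a witness.

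Fix $i$. The group $G$ is the fibre product over $W$ of the groups
$\widetilde E_j|W$, and $\widetilde E_i|W\simeq E_i\times_WF_i$. Hence
$G\simeq E_i\times_WC_i$ over $W$, for some group $C_i$ over $W$. Put
$Y_i=C_i|M_i$. By \eqref{e:split} and Proposition \ref{p:fibre},
\begin{equation}\label{e:factor}
G|M_i\simeq X_i\times Y_i ,
\end{equation}
and the surjection $G\to E_i\to\Lambda_i$ restricts on $G|M_i$ to the projection
onto $X_i$.

Let $N_i$ be the kernel of the surjection $G\to\Lambda_i\to\Lambda_i/A_i$. An
element of $N_i$ has trivial image in $Q_i=W/M_i$, so it belongs to $G|M_i$.
Therefore
\begin{equation}\label{e:kernel}
N_i\simeq A_i\times Y_i .
\end{equation}

It remains to compare $N_i$ and $N_j$. By Proposition \ref{p:hall}, some element
of $\Gamma$ conjugates $M_i$ to $M_j$. Any lift of this element to $H$
conjugates $H|M_i=G|M_i$ to $H|M_j=G|M_j$. So \eqref{e:factor} gives
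$X_i\times Y_i\simeq X_j\times Y_j$. Combining this with hypothesis 2 and
\eqref{e:kernel}, we get
\[X_j\times N_i\simeq X_j\times A_i\times Y_i
\simeq A_j\times X_i\times Y_i
\simeq A_j\times X_j\times Y_j
\simeq X_j\times N_j .\]
Proposition \ref{p:cancel} now yields $N_i\simeq N_j$.
\end{proof}

For permutation groups we use another source of isomorphisms. It is a standard
fact about Nielsen equivalence, close to a lemma of Gasch\"utz \cite{Gaschutz}.

\begin{lemma}\label{l:free}
Let $H$ be a finite group, and let $E_1$ and $E_2$ be free groups of the same
finite rank $n\geq2\log_2|H|$. For any surjections $\psi_i:E_i\to H$, there is
an isomorphism $\theta:E_1\to E_2$ such that $\psi_2\theta=\psi_1$.
\end{lemma}

\begin{proof}
A basis of $E_i$ is mapped to a generating $n$-tuple of $H$. A change of basis
allows us to permute the entries, and to multiply one entry by a word in the
others. It is enough to show that these moves connect any two generating
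$n$-tuples.

Put $\ell=\lfloor\log_2|H|\rfloor$. A strictly increasing chain of subgroups of
$H$ has at most $\ell$ steps, so every generating $n$-tuple has $\ell$ entries
which already generate $H$. Let these be $g_1,\dots,g_\ell$ in the first tuple
and $h_1,\dots,h_\ell$ in the second. In each tuple the other entries can be
changed at will. So both tuples can be moved to
$(g_1,\dots,g_\ell,h_1,\dots,h_\ell,1,\dots,1)$.
\end{proof}

\section{The proofs of the remaining theorems}

\begin{proof}[Proof of Theorem \ref{t:main}]
We use induction on the length $r$ of the matching series $(K_{i,j})_j$. If
$r=0$, all the groups are trivial and we take $G=1$.

Let $r\geq1$. The groups $L_i/K_{i,1}$ have matching normal series of length
$r-1$. So they have a witness $W$ whose composition factors all occur in $L_1$.
Apply Lemma \ref{l:ext} with $\Lambda_i=L_i$, $X_i=K_{i,1}$ and $A_i=1$. Its
second hypothesis holds because the groups $K_{i,1}$ are isomorphic. We obtain a
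witness for the $L_i$ which is an extension of $W$ by a direct power of
$K_{1,1}$. Its composition factors all occur in $L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nec}]
Suppose that the theorem fails. Among the witnesses $(G;N_1,N_2)$ of pairs for
which it fails, choose one with $|G|$ minimal, and write $L_i=G/N_i$. Then
$G\neq1$, so there is a simple group $T$ with $R=\rho_T(G)\neq1$.

Let $\varphi:N_1\to N_2$ be an isomorphism. By Proposition \ref{p:rad} we have
$N_i\cap R=\rho_T(N_i)$. Hence $\varphi$ maps $N_1\cap R$ onto $N_2\cap R$, and
it induces an isomorphism $N_1R/R\simeq N_2R/R$. Put
\[K_i=N_iR/N_i\unlhd L_i .\]
We now have two witnesses:
\begin{itemize}
\item $(R;N_1\cap R,N_2\cap R)$ is a witness for $K_1$ and $K_2$;
\item $(G/R;N_1R/R,N_2R/R)$ is a witness for $L_1/K_1$ and $L_2/K_2$.
\end{itemize}

Since $\rho_T(R)=R$, Proposition \ref{p:single} shows that $(K_1,K_2)$ is a pair
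of the kind allowed by the theorem. Since $|G/R|<|G|$, the groups $L_i/K_i$ have
normal series of the required kind. Take their inverse images in $L_i$ and add
the term $1$ at the bottom. This gives normal series of the required kind for
$L_1$ and $L_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
Matching series imply compatibility by Theorem \ref{t:main}. Conversely, let
$L_1$ and $L_2$ be compatible, and take the series given by Theorem \ref{t:nec}.
The only corresponding factors which may fail to be isomorphic are pairs of
$p$-groups, both of order $p^a$ say.

If condition 1 holds for $p$, refine each of the two factors into chief factors
of the ambient group. On each side we get $a$ factors of order $p$. If condition
2 holds for $p$, both factors are sections of elementary abelian groups, so both
are isomorphic to $C_p^{\,a}$. After these refinements the series match.

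A supersolvable group has a normal series whose factors are isomorphic to its
Sylow subgroups, with the primes decreasing from the bottom
\cite[VI.9.1]{Huppert}. Refine it to a chief series. The factors then have prime
order, and their sequence depends only on the order of the group. So Theorem
\ref{t:main} applies to all the supersolvable groups of order $n$ at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:perm}]
Let $B_i$ be a point stabiliser of $L_i$, and let $(K_{i,j})_{0\leq j\leq r}$ be
the given series. We prove the following statement by descending induction on
$j$.

\medskip

$(*_j)$ \emph{There is a finite group $W$ with surjections $\sigma_i:W\to L_i$
such that the subgroups $M_i=\sigma_i^{-1}(B_iK_{i,j})$ are isomorphic.}

\medskip

The statement $(*_r)$ holds with $W=L_1\times L_2$, and $(*_0)$ gives
compatibility. Assume $(*_j)$ with $j\geq1$, and fix an isomorphism
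$\varphi:M_1\to M_2$. Identify the $j$-th components of the two series with one
permutation group $D$ on a set $\Delta$. As $D$ is transitive, we can do this so
that the two trivial cosets correspond to the same point $\alpha\in\Delta$.

Consider the finite group
\[U=\{(w,l_1,l_2)\in W\times L_1\times L_2\;:\;l_i\in\sigma_i(w)K_{i,j}
\text{ for }i=1,2\}.\]
Choose a free group $F$ of finite rank at least $2\log_2(|W|\,|D|)$, and a
surjection $F\to U$. Let $\tau:F\to W$ and $\pi_i:F\to L_i$ be its three
coordinates, all of which are surjective. Put $R=\ker\tau$. Then $(\pi_1,\pi_2)$
maps $R$ onto $K_{1,j}\times K_{2,j}$.

Define
\[E_i=\tau^{-1}(M_i)=\pi_i^{-1}(B_iK_{i,j}).\]
These two subgroups have the same finite index in $F$. By Schreier's formula
they are free of the same rank, which is at least the rank of $F$.

Since the series are full, the action of $B_iK_{i,j}$ on $\Delta$ gives a
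homomorphism $\delta_i:E_i\to D$. Its restriction to $R$ is surjective, because
$\pi_i(R)=K_{i,j}$. So both homomorphisms
\[\psi_1=(\varphi\tau,\delta_1):E_1\to M_2\times D,\qquad
\psi_2=(\tau,\delta_2):E_2\to M_2\times D\]
are surjective. Lemma \ref{l:free} gives an isomorphism $\theta:E_1\to E_2$ with
$\psi_2\theta=\psi_1$.

The first coordinate of this equality shows that $\theta(R)=R$. The second shows
that $\theta(F_1)=F_2$, where
\[F_i=\delta_i^{-1}(D_\alpha)=\pi_i^{-1}(B_iK_{i,j-1})\]
and $D_\alpha$ is the stabiliser of $\alpha$.

Let $S$ be the intersection of all the subgroups of $R$ of index at most
$|K_{1,j}|\,|K_{2,j}|$. As $R$ is finitely generated, $S$ has finite index in
$R$. It is characteristic in $R$, so $S\unlhd F$ and $\theta(S)=S$. It is
contained in $\ker\pi_1\cap\ker\pi_2$. Thus the $\pi_i$ factor through the
finite group $F/S$, and $\theta$ induces an isomorphism $F_1/S\to F_2/S$. This
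proves $(*_{j-1})$.

Finally, let $L$ be a transitive nilpotent group with point stabiliser $B$. Take
a chief series of $L$ in which the orders of the factors do not decrease. Each
factor $K_j/K_{j-1}$ is central of prime order $p$. So $B$ acts trivially on
$\Delta_j$, the series is full, and $D_j$ is either trivial or regular of order
$p$.

The product of the degrees of the components is the degree of $L$. Hence the
sequence of non-trivial components depends only on that degree. For two such
groups of equal degree, we can repeat terms in the two series until the trivial
components also correspond. The first part of the theorem then applies.
Conversely, compatible groups have equal degree, because isomorphic subgroups of
$G$ have equal index.
\end{proof}

\section{Further remarks}

\begin{enumerate}
\item The pairs not covered by the general criteria above are those which
satisfy the conclusion of Theorem \ref{t:nec} but have no matching normal
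series. Theorem \ref{t:counter} shows that some of these pairs are compatible.
We do not determine whether all of them are. The smallest such pair consists of
the alternating group $\mathrm{Alt}(4)$ and $C_{12}$. It is the subject of
Problem 20.21 in \cite{Kourovka}, and our results do not decide it.

\item The example of Theorem \ref{t:counter} can be placed below any compatible
pair. Let $Q_1$ and $Q_2$ be compatible, and let $Q_1$ act in any way on
$V=\F_p^3$. Then $Q_1$ acts on the group $X$ of section 3.1 and preserves $A_1$.
Lemma \ref{l:ext}, applied to $X\rtimes Q_1$ and $X\times Q_2$, shows that
$V\rtimes Q_1$ and $P\times Q_2$ are compatible. For instance,
$\mathrm{AGL}_3(2)$ is compatible with the direct product of $\mathrm{GL}_3(2)$
and the dihedral group of order $8$.

\item Every group $L$ is compatible with the direct product of its composition
factors. Indeed, that product has a normal series which matches a given chief
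series of $L$. Conversely, compatible groups have the same composition factors,
by the Jordan--H\"older theorem applied to a witness. So two groups are
compatible with a common third group exactly when they have the same composition
factors, counted with multiplicity.

Compatibility itself is not transitive. The group $\mathrm{Alt}(4)$ and the
dihedral group of order $12$ are both compatible with $C_2\times C_2\times C_3$.
They are not compatible with each other. By Theorem \ref{t:nec} they would have
non-trivial quotients of the same prime power order. The only such quotient of
$\mathrm{Alt}(4)$ has order $3$, and the dihedral group has no quotient of that
order.

\item The problem becomes trivial if the witness may be infinite. Let $L_1$ and
$L_2$ be any two finite groups of the same order, and map a free group of finite
rank onto both. The two kernels are free of the same rank, hence isomorphic.
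Theorem \ref{t:nec} therefore depends on the finiteness of the witness.
\end{enumerate}

\renewcommand{\refname}{\normalsize\normalfont BIBLIOGRAPHY:}
\end{document}
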